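# The classification of Moufang multiple trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiple tree is a family of trees tied together by a codistance; with two factors it is a twin tree. We classify the Moufang multiple trees with a finite number $n\ge 3$ of factors. They correspond bijectively to pairs consisting of a special Moufang set with abelian root groups and a configuration of $n$ points on the projective line over its centroid. In the locally finite case, the automorphism group is therefore always an $S$-arithmetic lattice. This contrasts with twin trees, which give rise to simple lattices.

## Introduction

Twin trees were introduced by M. Ronan and J. Tits [RT]. Their prototype is the pair of Bruhat–Tits trees on which $\mathrm{GL}_2(k[t,t^{-1}])$ acts. Even under the Moufang condition they are very flexible. Any two Moufang sets can be prescribed as local data [Ti], and Kac–Moody theory provides further examples, some of whose groups are simple lattices in a product of two trees [CR].

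Ronan [Ro] extended the notion to more factors. The prototype is then $\mathrm{GL}_2$ over the ring of functions on a projective line with $n$ points removed. He found that multiple trees with $n\ge3$ factors are much more rigid than twin trees. This raises the problem of classifying them, by analogy with spherical buildings of rank at least three. K. Tent [Te] showed by a free construction that strong transitivity is too weak a hypothesis for this. To our knowledge no classification was available under the Moufang condition, even in the locally finite case. We give one here, in arbitrary valency.

A Moufang multiple tree determines a Moufang set. We show that this Moufang set is special with abelian root groups. Such a Moufang set has a commutative field of scalars, which we call its *centroid* (Subsect. 1.2).

**Classification theorem.** *Let $n\geq 3$ be an integer. The isomorphism classes of Moufang multiple trees with $n$ factors correspond bijectively to the isomorphism classes of pairs $(\mathbb M,p)$, where*

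- *$\mathbb M$ is a special Moufang set with abelian root groups, with centroid $k$;*
- *$p=(p_1,\dots,p_n)$ is an $n$-tuple of distinct points of $\mathbf P^1(k)$, taken modulo $\mathrm{PGL}_2(k)$.*

*In particular, a Moufang triple tree is determined by its Moufang set, and every special Moufang set with abelian root groups occurs.*

Every quadratic Jordan division algebra gives such a Moufang set [DW]. Hence there are multiple trees attached to anisotropic quadratic forms, to octonion division algebras and to Albert division algebras. The proof uses no Jordan structure, and does not depend on the conjecture that all these Moufang sets come from Jordan algebras (see [Gr]).

**Arithmeticity corollary.** *Let $\mathscr T$ be a locally finite Moufang multiple tree with $n\ge3$ factors. Then there are a prime power $q\ge n-1$ and distinct points $p_1,\dots,p_n\in\mathbf P^1(\mathbf F_q)$ such that the factors of $\mathscr T$ are the Bruhat–Tits trees of $\mathrm{PGL}_2(\mathbf F_q(t))$ at the $p_i$. The group $\mathrm{Aut}(\mathscr T)$ contains $\mathrm{PSL}_2(R)$ with finite index, where $R$ is the ring of rational functions regular away from the $p_i$. In particular it is a residually finite $S$-arithmetic lattice.*

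P.-E. Caprace asked whether a cocompact lattice in a product of at least three trees can be simple [Ca]. For products of at least three Kac–Moody groups of simply laced type, arithmeticity is known [CM]. We do not settle Caprace's question. The corollary shows that the construction of simple non-uniform lattices from twin trees has no analogue with three or more factors.

The proof has two halves. For uniqueness, the factors identify neighbouring root groups in several ways, and we compute the holonomy of these identifications. For existence, we extend the inversion of $\mathbb M$ to Laurent series so that it is homogeneous with respect to $t$. A contraction argument shows that it is then also homogeneous with respect to $1-t$, and this is what makes a third tree available.

**Structure of the paper.** Sect. 0 fixes notation. Sect. 1 deals with special Moufang sets and their centroid, and Sect. 2 with the geometry of a codistance. In Sect. 3 we construct the multiple tree of a pair $(\mathbb M,p)$. In Sect. 4 we show that there are no others.

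## 0. Notation and general references

### 0.1. About multiple trees

Let $T_1,\dots,T_n$ be trees in which every vertex has at least three neighbours. By a *vertex* $v=(v_1,\dots,v_n)$ we mean a tuple of vertices. An *$i$-neighbour* of $v$ is obtained by replacing $v_i$ by an adjacent vertex. A *codistance* is a function $\delta$ from the vertices to $\mathbf N$ such that, for all $v$ and $i$:

- every $i$-neighbour of $v$ has codistance $\delta(v)\pm1$;
- if $\delta(v)>0$, exactly one $i$-neighbour of $v$ has codistance $\delta(v)+1$.

A *multiple tree* is a family of trees with a codistance. An isomorphism is a tuple of isomorphisms of the factors which preserves $\delta$. The Moufang condition is recalled in Subsect. 2.2.

### 0.2. About Moufang sets

A *Moufang set* $\mathbb M$ is a set $X$ with $|X|\ge3$, together with *root groups* $U_x\le \mathrm{Sym}(X)$ for $x\in X$. The group $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and $G=\langle U_x : x\in X\rangle$ permutes the root groups by conjugation. We fix two points $\infty$ and $0$, identify $X\setminus\{\infty\}$ with $U=U_\infty$, and set $H=G_{0,\infty}$. Thus $G_\infty=U\rtimes H$.

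For $a\in U\setminus\{0\}$, let $\mu_a$ be the unique element of $U_0aU_0$ which swaps $0$ and $\infty$. The Moufang set is *special* if the $\mu_a$ commute with $x\mapsto -x$. We use two known facts.

- **(M1)** The group $H$ is generated by the products $\mu_a\mu_b$ [DW, Theorem 3.1].
- **(M2)** A finite special Moufang set is the projective line over a finite field, with $G=\mathrm{PSL}_2(\mathbf F_q)$ [DS2], [Se1].

## 1. Special Moufang sets

In this section $\mathbb M$ has abelian root groups. The identities of Subsect. 1.1 are classical in other forms; see [DS1] and [Se2].

### 1.1. Reflections

A *reflection at $x$* is a permutation of $X$ which fixes $x$ and inverts $U_x$ by conjugation. The reflections at $\infty$ are the maps $y\mapsto c-y$. Hence, for $y,z\ne x$, there is a unique reflection at $x$ taking $y$ to $z$, and its square is trivial.

Let $\iota$ be the reflection at $\infty$ fixing $0$, and let $\iota'$ be the reflection at $0$ fixing $\infty$. Then $\mathbb M$ is special if and only if $\iota=\iota'$. For $a\neq 0,\infty$, let $\sigma_a$ be the reflection at $a$ which swaps $0$ and $\infty$.

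**Lemma 1.** *The Moufang set $\mathbb M$ is special if and only if $\iota$ is an automorphism of $\mathbb M$. In that case every reflection is an automorphism.*

*Proof.* If $\iota=\iota'$, then $\iota$ normalizes $U_\infty$ and $U_0$, so it is an automorphism. Conversely, assume that $\iota$ is an automorphism. Every reflection is $G$-conjugate to an element of $U\iota$, so it is an automorphism too.

In particular $\iota'$ is additive on $U$, so it commutes with $\iota$. Since $\sigma_a$ swaps $\iota$ and $\iota'$ by conjugation, it commutes with $h=\iota\iota'$. Hence $\sigma_a$ is also a reflection at $ha$. If $ha\ne a$, conjugating the pair $(a,ha)$ to $(\infty,0)$ gives $\iota=\iota'$, which is absurd. So $h=1$. ∎

We assume from now on that $\mathbb M$ is special.

**Lemma 2.** *We have $\mu_a=\iota\sigma_a=\sigma_a\iota$, so $H$ is generated by the products $\sigma_a\sigma_b$. Moreover, for all $x\in X$,*
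$$\sigma_a(a+x)=a-\sigma_a(a+\sigma_a x).\tag{1}$$

*Proof.* We have $\sigma_a\iota\sigma_a=\iota'=\iota$. Let $g\in U_0$ take $\infty$ to $a$, and let $u_a$ be the translation by $a$. Then $g^{-1}(\infty)=-a$, so $\sigma_a=g\iota u_ag^{-1}$. Therefore $\iota\sigma_a=g^{-1}u_ag^{-1}=\mu_a$, and (M1) applies.

Let $s(x)=a-x$. Both $\sigma_as\sigma_a$ and $s\sigma_as$ are reflections at $0$ taking $\infty$ to $a$, so they are equal. Thus $\sigma_as=s\sigma_as\sigma_a$. Evaluating at $-x$ gives (1). ∎

### 1.2. The centroid

The *centroid* $k\subset\mathrm{End}(U)$ consists of $0$ and of the $\lambda\in\mathrm{Aut}(U)$ such that $\sigma_a\lambda=\lambda^{-1}\sigma_a$ for all $a$. Let $Z$ be the group of automorphisms of $\mathbb M$ which fix $0$ and $\infty$ and centralize $H$. We have $-1\in k$, and $k\setminus\{0\}\subset Z$ by Lemma 2.

**Proposition 3.** *The centroid is a commutative field. If $\lambda$ and $1-\lambda$ both lie in $Z$, then $\lambda\in k$.*

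*Proof.* **Step 1: if $\lambda\in k\setminus\{0,1\}$, then $1-\lambda\in k$.** Let $a$ satisfy $\lambda a\ne a$, and set $y=\sigma_a((1-\lambda)a)$. By (1),
$$y=a-\sigma_a\big(-\lambda^{-1}(1-\lambda)a\big)=a+\lambda y .$$
So $(1-\lambda)y=a$. Such elements $a$ generate $U$, so $1-\lambda$ is onto.

If a nonzero element $(1-\lambda)a$ were fixed by $\lambda$, then $y$ would be fixed as well, forcing $a=0$. So $1-\lambda$ is bijective, and $\sigma_a((1-\lambda)a)=(1-\lambda)^{-1}\sigma_a(a)$ for all $a\neq0$. Applying $\sigma_b\sigma_a\in H$ gives the same identity with $\sigma_b$ in place of $\sigma_a$.

**Step 2: if $\sigma_a=\sigma_b$, then $b=\pm a$.** Taking $\lambda=-1$ in Step 1 shows that $2$ is zero or invertible on $U$. A nontrivial reflection then has one or two fixed points respectively. So the fixed points of $\sigma_a$ are $\pm a$.

**Step 3: for $\lambda\in Z$, the element $\lambda^*=\sigma_a\lambda^{-1}\sigma_a$ equals $\pm\lambda$.** It lies in $Z$ and does not depend on $a$. We have $\lambda^{**}=\lambda$ and $\sigma_{\lambda a}=\lambda\lambda^*\sigma_a$. Hence $\lambda\lambda^*$ lies in $H$ and commutes with $\lambda$, so that $\lambda\lambda^*=\lambda^*\lambda$. It follows that $\sigma_{\lambda^*a}=\sigma_{\lambda a}$, whence $\lambda^*a=\pm\lambda a$. The sign is constant, because $U$ is not a union of two proper subgroups.

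**Step 4: $k$ is a field.** An element $\lambda\in Z$ lies in $k$ if and only if $\lambda^*=\lambda$. For nonzero $\lambda,\nu\in k$ we have $\nu\lambda=(\lambda\nu)^*=\pm\lambda\nu$. Suppose that $\nu\lambda=-\lambda\nu$ and $2\neq0$. The same argument for $\lambda$ and $1-\nu$ gives $1+\nu=\pm(1-\nu)$, which is impossible. So $k$ is commutative, and is stable under products, inverses, $\lambda\mapsto-\lambda$ and $\lambda\mapsto1-\lambda$. It is therefore a field.

**Step 5.** Let $\lambda,1-\lambda\in Z$, and suppose that $\lambda^*=-\lambda$ and $2\ne0$. Then $\sigma_a\lambda=-\lambda^{-1}\sigma_a$, so $\lambda a\neq\pm a$ for $a\neq 0$. Set $y_\pm=\sigma_a((1\pm\lambda)a)$. By (1), we have $y_-=a+\lambda y_+$ and $y_+=a-\lambda y_-$. Hence $(1+\lambda^2)y_-=(1+\lambda)a$.

On the other hand $y_-=\pm(1-\lambda)^{-1}a$ by Step 3. Thus $(1+\lambda^2)a=\pm(1-\lambda^2)a$, which is impossible. ∎

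The group $H$ acts $k$-linearly on $U$. So the centroid is canonically independent of the choice of $(\infty,0)$.

## 2. The geometry of a codistance

The results of this section belong to the basic theory of [Ro]. We include proofs, in the language used below.

### 2.1. Cusps

A *cusp* is a connected component of $\{v:\delta(v)>0\}$ for the neighbour relation.

**Lemma 4.** *Let $c$ be a cusp. There are ends $c_i$ of $T_i$ and a function $\delta_c$ with the following properties. The function $\delta_c$ is a sum of Busemann functions increasing towards the $c_i$. We have $c=\{\delta_c>0\}$, and $\delta=\delta_c$ on $\{\delta_c\ge0\}$.*

*Proof.* For $v\in c$, let $u_i(v)$ be the $i$-neighbour of larger codistance. Let $j\ne i$. The vertex $u_i(u_j(v))$ has codistance $\delta(v)+2$. Resetting its $j$-th coordinate to $v_j$ gives an $i$-neighbour of $v$ of codistance $\delta(v)+1$, which must be $u_i(v)$. So $u_i(v)$ and $u_i(u_j(v))$ have the same $i$-th coordinate.

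Hence the end $c_i$ defined by iterating $u_i$ does not depend on $v\in c$. On $c$ and on its neighbours, $\delta$ then agrees with a sum $\delta_c$ of Busemann functions. The set $\{\delta_c>0\}$ is connected, so it equals $c$. ∎

If $\delta(v)=0$, we call $v$ a *$0$-vertex*, and we set $C(v)=\{c:\delta_c(v)=0\}$. Each $i$-neighbour of $v$ lies in exactly one cusp. So, for every $i$, taking the direction of $c_i$ is a bijection from $C(v)$ to the set of neighbours of $v_i$.

**Lemma 5.** *Let $n\ge3$. An automorphism which fixes a $0$-vertex $v$ and acts trivially on $C(v)$ is trivial.*

*Proof.* Such an automorphism fixes all neighbours of each $v_i$. Let $v'$ be a $0$-vertex obtained from $v$ by one step in each of two coordinates. The automorphism fixes $v'$. Looking at a third coordinate, we see that it is trivial on $C(v')$. Any prescribed step in one coordinate can be completed to such a move. By induction, every vertex of every $T_i$ is fixed. ∎

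### 2.2. Root groups

Let $c\in C(v)$. The family of rays $[v_i,c_i)$ is a *root*, and its *interior vertices* are the vertices of these rays other than the $v_i$. The *root group* $U(c,v)$ consists of the automorphisms which fix all neighbours of all interior vertices. The multiple tree is *Moufang* if every $U(c,v)$ is transitive on $C(v)\setminus\{c\}$. For $n=2$ this is the usual condition for twin trees.

Let $n\ge 3$, and let $\infty,0\in C(v)$ be distinct. Let $A_i$ be the line of $T_i$ joining the $i$-th ends of these two cusps. We identify $A_i$ with $\mathbf Z$, so that $v_i$ is the origin and $\mathbf Z$ increases towards $\infty_i$. For $m\in\mathbf Z^n=\prod A_i$ we set $|m|=\sum m_i$. Then $\delta_\infty(m)=|m|$ and $\delta_0(m)=-|m|$. So the lattice
$$L=\{m\in\mathbf Z^n:|m|=0\}$$
consists of $0$-vertices, and it projects onto each $A_i$. Lemma 5 therefore gives:

$(\ast)$ *An automorphism which fixes $\infty$, $0$, a point of $L$, and all neighbours of some vertex of some $A_i$, is trivial.*

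In particular, in the Moufang case $U(c,v)$ is regular on $C(v)\setminus\{c\}$. The root groups at $v$ thus define a Moufang set $\mathbb M(v)$ on $C(v)$. The group $G(v)$ which they generate acts faithfully on $C(v)$.

## 3. Construction of multiple trees

Let $\mathbb M$ be a special Moufang set with abelian root groups and centroid $k$. We fix $\mu=\mu_e$ for some $e\neq0$. By Lemma 2 we have $\mu^2=1$.

### 3.1. Extension to Laurent series

Let $T$ be the tree whose vertices are the balls $x+t^{-h}U[[t]]$ of $U((t))$. The integer $h$ is the *height* of the ball. The set of ends of $T$ is $\widehat X=U((t))\cup\{\infty\}$, and it contains $X$.

We give $\widehat X$ the ultrametric $d(x,y)=2^{-r}$, where $r$ is the length of the common part of the rays from the vertex $U[[t]]$ to $x$ and $y$. The bijective isometries of $\widehat X$ are the automorphisms of $T$ fixing that vertex. Maps are compared in the supremum metric. We set
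$$D_a=a+tU[[t]]\quad(a\in U),\qquad D_\infty=\widehat X\setminus U[[t]],\qquad E=\bigcup_{a\ne0,\infty}D_a .$$

An isometric action of $G$ on $\widehat X$ is *admissible* if it extends the action on $X$, the group $U$ acts by translations, and $H$ acts coefficientwise. The first part of the next proposition is a form of Tits' construction of twin trees [Ti].

**Proposition 6.** *There is a unique admissible action $\rho$ such that $\rho(\mu)(tx)=t^{-1}\rho(\mu)(x)$ for all $x$. Moreover, let $(\rho_s)_{s\ge0}$ be admissible actions such that*
$$\rho_s(\mu)(t^rx)=t^{-r}\rho_{s+r}(\mu)(x)\qquad(s\ge 0,\ r\ge1,\ x\in E).$$
*Then $\rho_s=\rho$ for all $s$.*

*Proof.* Let $\Phi$ be the complete metric space of bijective isometries $\phi:D_0\to D_\infty$ such that $\phi(0)=\infty$ and $\phi h=(\mu h\mu)\phi$ for all $h\in H$. It is nonempty. Indeed, $\mu\sigma_a$ is an additive map of $U$. Letting it act coefficientwise, we may take $\phi(t^rx)=t^{-r}\mu\sigma_a(x)$ for $r\geq1$ and $x\in D_a\subset E$.

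As $G_\infty$-sets, we have
$$\widehat X=D_\infty\sqcup(G_\infty\times_HD_0),\qquad G\times_{G_\infty}D_\infty=D_\infty\sqcup(G_\infty\times_H\mu D_\infty).$$
An element $\phi\in\Phi$ identifies these two sets. So it defines an action $\rho_\phi$ of $G$ on $\widehat X$ in which $\mu$ agrees with $\phi$ on $D_0$.

On each $D_x$, a given $g\in G$ acts by a composite of elements of $G_\infty$ and of $\phi^{\pm1}$, whose form does not depend on $\phi$. Hence $\rho_\phi$ is admissible, and every admissible action is of this form. Since $d$ is an ultrametric, we also get $d(\rho_\phi(g),\rho_\psi(g))\le d(\phi,\psi)$.

Define $\phi'\in\Phi$ by $\phi'(t^rx)=t^{-r}\rho_\phi(\mu)(x)$ for $r\ge1$ and $x\in E$. Then $d(\phi',\psi')\le\frac12d(\phi,\psi)$, so $\phi\mapsto\phi'$ has a unique fixed point. Since $\mu^2=1$, being a fixed point is equivalent to the required identity.

Finally, let $\varepsilon$ be the supremum of the distances $d(\rho_s(\mu),\rho(\mu))$. The same estimate gives $\varepsilon\le\varepsilon/2$. ∎

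From now on $G$ acts on $\widehat X$ through $\rho$. The following is the key step of the construction.

**Proposition 7.** *We have $\mu(ux)=u^{-1}\mu(x)$ for all $x\in\widehat X$ and all $u$ in the subgroup of $k((t))^\times$ generated by $k^\times$, $t$, and the elements $1-\lambda t$ with $\lambda\in k$.*

*Proof.* Let $\lambda\in k^\times$. The uniqueness of $\rho$ gives $\lambda\rho(g)\lambda^{-1}=\rho(\lambda g\lambda^{-1})$. We have $\lambda\mu\lambda^{-1}=\lambda^2\mu$ with $\lambda^2\in H$, which settles the case $u=\lambda$. It also follows that $\rho$ extends to $\langle G,\iota\rangle$, with $\iota$ acting as $-1$. Hence the $\sigma_a$ act on $\widehat X$, and (1) holds there. Each $\sigma_a$ has the form $\iota h\mu$ with $h\in H$.

Now let $\tau=\lambda t$ and $u=1-\tau$. Multiplication by $u$ is an isometry of $\widehat X$. The number
$$\varepsilon=\sup_x\, d\big(\sigma_a(ux),\,u^{-1}\sigma_a(x)\big)$$
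does not depend on $a$. We show that $\varepsilon\le\varepsilon/2$.

Replacing $x\in E$ by $t^rx$ multiplies the distance by $2^{-|r|}$. So it suffices to treat $x\in E$, say $x=a-\tau y$ with $a\neq0$ and $y\in U[[t]]$. We write $\sigma=\sigma_a$ and $J(y)=\sigma(\sigma y-\tau a)$. The map $J$ preserves $U[[t]]$. By (1), we have $\sigma(a-\tau y)=a+\tau J(y)$. Since $ux=a-\tau(a+uy)$, this gives
$$\sigma(ux)=a+\tau\,J(a+uy),\qquad u^{-1}\sigma(x)=a+\tau\,u^{-1}\big(a+J(y)\big).\tag{2}$$

We write $\approx$ for "at distance at most $\varepsilon$". This is an equivalence relation, and it is preserved by isometries. By (1),
$$\sigma(a+uy)-\tau a=ua-\sigma\big(a+\sigma(uy)\big)\approx ua-\sigma\big(u^{-1}(ua+\sigma y)\big)\approx u\big(a-\sigma(ua+\sigma y)\big).$$
We apply $\sigma$, and then use (1) in the form $\sigma(a-\sigma z)=a+\sigma(z-a)$. This yields
$$J(a+uy)\approx u^{-1}\sigma\big(a-\sigma(ua+\sigma y)\big)=u^{-1}\big(a+J(y)\big).$$
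Both sides lie in $U[[t]]$, where multiplication by $\tau$ halves distances. So the two points in (2) are at distance at most $\varepsilon/2$. ∎

### 3.2. The codistance

Let $p_1,\dots,p_n\in\mathbf P^1(k)$ be distinct, and let $\ell_i$ be a linear form on $k^2$ vanishing at $p_i$. Let $R$ be the ring of rational functions regular away from the $p_i$. For $m\in L$ we set $f_m=\prod\ell_i^{-m_i}\in R^\times$.

For each $i$ we choose an index $j\neq i$ and set $t_i=\ell_i/\ell_j$. Let $T_i$ be the tree of $U((t_i))$. Three groups act on all the $T_i$:

- the group $P=U\otimes_kR$, by translations;
- the group of the $f_m$, by multiplication;
- the group $G$, by Proposition 6.

Let $\Gamma$ be the group generated by these three, and let $B$ be its subgroup generated by $P$, $H$ and the $f_m$. By Proposition 7 we have $\mu f_m\mu=f_m^{-1}$. Therefore $B\mu B=P\mu B$.

Let $\beta(v)$ be the sum of the heights of the $v_i$. This function is $B$-invariant. So to $c=\gamma B\in\Gamma/B$ we may attach the function $b_c=\beta\circ\gamma^{-1}$. We make $\Gamma/B$ into a connected $\Gamma$-invariant graph, in which the neighbours of $B$ are the cosets $x\mu B$ with $x\in P$. Note that $\langle P,G\rangle$ is already transitive on $\Gamma/B$.

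We write $v\le w$ if $v_i\subset w_i$ for all $i$. We say that $x\in P$ *lies in* $w$ if it lies in each ball $w_i$. Let $v\vee x$ be the least $w\ge v$ in which $x$ lies. Computing in each tree, we find
$$b_{x\mu B}(v)=\beta(v)-2\beta(v\vee x).\tag{3}$$

We need two more facts.

**(a)** If $\beta(w)=-1$, exactly one $x\in P$ lies in $w$. This is the vanishing of $H^0$ and $H^1$ for line bundles of degree $-1$ on $\mathbf P^1$, tensored with $U$.

**(b)** If $\beta(w)=0$ and distinct $x,y\in P$ lie in $w$, then $x\mu B$ and $y\mu B$ are adjacent. Indeed, after applying an element of $B$, we may assume that $x=0$ and $w=(U[[t_i]])_i$. Then $y\in U$, and the claim follows from the $2$-transitivity of $G$ on $X$.

**Lemma 8.** *For each vertex $v$, there is $c$ with $b_c(v)\ge0$. If there are two distinct such $c$, then $b_c(v)=0$ for all of them.*

*Proof.* We call $b_c(v)$ the *value* of $c$, and we examine the neighbours of $c$. By equivariance we may take $c=B$. If $\beta(v)\ge0$, then (3) shows that all neighbours have value at most $-\beta(v)$.

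Assume that $\beta(v)<0$. The set $W=\{w\ge v:\beta(w)=-1\}$ is nonempty. By (a) and (3), each $w\in W$ gives a neighbour $c_w$ of strictly larger value. This already proves the first assertion.

Any two elements of $W$ are joined by a sequence in $W$ in which consecutive terms lie below a common vertex with $\beta=0$. By (b), the $c_w$ span a connected subgraph. If a neighbour $x\mu B$ has value at least $\beta(v)$, then $x$ lies in some $w'\ge v$ with $\beta(w')=0$. This $w'$ lies above some $w\in W$, so $x\mu B$ is equal or adjacent to $c_w$. Thus, if $c$ has negative value, any two of its neighbours of at least the same value are joined by a path whose interior vertices have strictly larger value than $c$.

Now join two distinct cosets of nonnegative value by a path. As long as the minimal value on the path is negative, we can reduce the number of times it is attained, or increase it. We end with a path on which all values are nonnegative. By the first paragraph they are all zero. ∎

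**Theorem 9.** *The function $\delta=\max_cb_c$ is a codistance. The resulting multiple tree $\mathscr T(\mathbb M,p)$ is Moufang, with Moufang set $\mathbb M$. The group $\Gamma$ is transitive on the triples $(v,c,c')$, where $v$ is a $0$-vertex and $c,c'\in C(v)$ are distinct.*

*Proof.* By Lemma 8, the maximum exists and is nonnegative, and $\delta=b_c$ wherever $b_c\ge0$. By (3), all the $b_c$ have the parity of $\beta$. So $\delta$ changes by $\pm1$ between neighbours. If $\delta(v)=b_c(v)>0$, then $\delta=b_c$ at all neighbours of $v$, which gives the second axiom. The cusps are the sets $\{b_c>0\}$.

The group $B$ is transitive on $\{\beta=0\}$. At $o=(U[[t_i]])_i$, the set $C(o)$ is $X$, with the given action of $G$. This gives the transitivity assertion. Finally, the translations by $U$ fix every neighbour of $t_i^{-h}U[[t_i]]$ for $h\ge1$. So they lie in the root group $U(\infty,o)$, and they are transitive on $X\setminus\{\infty\}$. ∎

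## 4. Uniqueness

Let $\mathscr T$ be a Moufang multiple tree with $n\ge3$ factors. We choose $v,\infty,0$ as in Subsect. 2.2, and set $\mathbb M=\mathbb M(v)$. For $m\in L$, we write $K_m=U(\infty,m)$. We denote by $e_1,\dots,e_n$ the standard basis of $\mathbf Z^n$.

### 4.1. Commutation of root groups

Let $w\in\mathbf Z^n$ with $|w|=1$, and write $K^i=K_{w-e_i}$. Let $Y_i$ be the set of neighbours of $w_i$ other than $w_i+1$. The group $K^i$ is trivial on $Y_i$, and regular on $Y_l$ for $l\ne i$.

**Lemma 10.** *The $K^i$ generate an abelian group, which equals $K^i\oplus K^j$ for all $i\ne j$.*

*Proof.* The group $K^i$ is defined by its interior vertices, which depend only on $w$, $i$ and $\infty$. So it is normalized by $K^j$. Since $K^i\cap K^j=1$, these two groups commute.

Let $l\notin\{i,j\}$ and $x\in K^l$. Choose $g\in K^iK^j$ such that $g^{-1}x$ fixes $w_i-1\in Y_i$ and $w_j-1\in Y_j$. Then $g^{-1}x$ fixes the $0$-vertex $w-e_i$ and the cusps $\infty$ and $0$. It also fixes all neighbours of $w_i+1$. By $(\ast)$ it is trivial.

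So $K^l\le K^iK^j$. Since $K^l$ commutes with $K^i$ and $K^j$, it is abelian. ∎

For $m\in\mathbf Z^n$ with $|m|\ge0$, let $N(m)$ be the group generated by the $K_{m'}$ with $m'\in L$ and $m'\le m$. Let $N$ be the union of these groups. The following argument is essentially Baumslag's [Ba].

**Lemma 11.** *If $|m|\ge1$ and $i\neq j$, then $N(m)$ is generated by $N(m-e_i)$ and $N(m-e_j)$. The group $N$ is abelian.*

*Proof.* Let $m'\le m$ be a point of $L$ with $m'_i=m_i$ and $m'_j=m_j$. There is an index $l$ with $m'_l<m_l$. Lemma 10 gives $K_{m'}\le K_{m'+e_l-e_i}K_{m'+e_l-e_j}$, whence the first assertion.

If $|m|\ge2$, it follows that $N(m)$ is generated by the three groups $N(m-e_i-e_j)$ with $1\le i<j\le3$. Any two of them lie in a common $N(m-e_l)$. We conclude by induction on $|m|$. ∎

### 4.2. Holonomy

Let $m,m'\in L$ with $m'-m=e_i-e_j$, and let $l\notin\{i,j\}$. Both $C(m)$ and $C(m')$ are identified with the set of neighbours of the vertex $m_l=m'_l$ of $T_l$. This defines a bijection $\theta^l:C(m)\to C(m')$ which fixes $\infty$ and $0$. We view $(m,m',l)$ as an edge of a graph with vertex set $L$.

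By Lemma 10, the groups $K^i$ and $K^j$ have the same image in $\mathrm{Sym}(Y_l)$. So $\theta^l$ conjugates $K^i$ onto $K^j$, and the induced map is *the projection of $K^i$ onto $K^j$ along $K^l$*. The same applies to the cusp $0$. Hence $\theta^l$ is an isomorphism of Moufang sets.

A loop at $m$ thus has a *holonomy*, which is an automorphism of $\mathbb M(m)$ fixing $\infty$ and $0$. The stabilizer of $\infty$ and $0$ in $G(m)$ fixes $\mathbf Z^n$ pointwise, so it commutes with all the $\theta^l$. It therefore centralizes every holonomy.

The group $L$ is presented by the generators $e_i-e_j$, with the relations given by backtracking and by triangles. So the fundamental group of our graph is normally generated by loops of three kinds:

- *upper triangles* $w-e_i,\ w-e_j,\ w-e_l$, with $|w|=1$;
- *lower triangles* $z+e_i,\ z+e_j,\ z+e_l$, with $|z|=-1$;
- *digons*, made of two edges with the same endpoints.

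In a triangle, each edge is labelled by the one index among $i,j,l$ that it does not involve.

**Proposition 12.** *The Moufang set $\mathbb M$ is special with abelian root groups; let $k$ be its centroid. There are distinct points $p_1,\dots,p_n\in\mathbf P^1(k)$, unique modulo $\mathrm{PGL}_2(k)$, and isomorphisms $\varphi_m:\mathbb M\to\mathbb M(m)$ fixing $\infty$ and $0$, with $\varphi_0=\mathrm{id}$, such that*
$$\theta^l\varphi_m=\varphi_{m'}\circ(f_m/f_{m'})(p_l)\tag{4}$$
*for every edge $(m,m',l)$. Here $f_m$ is defined from the $p_i$ as in Subsect. 3.2.*

*Proof.* **Triangles.** Let $x\in K^i$, and write $x=y+y'$ with $y\in K^j$ and $y'\in K^l$. Around the upper triangle we have $x\mapsto y\mapsto-y'\mapsto-x$. So its holonomy is $\iota$, and $\mathbb M$ is special by Lemma 1. By symmetry, the holonomy of a lower triangle is $\iota'=\iota$.

**Digons.** Consider the digon from $w-e_i$ to $w-e_j$ with labels $l$ and $l'$. Choose coordinates on $K^i\oplus K^j$ in which $K^l$ is the diagonal. Then $K^{l'}$ is the graph of an automorphism $\alpha$ of $K^i$, and the digon has holonomy $(\theta^l)^{-1}\theta^{l'}=\alpha$.

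The composite of the projections $K^i\to K^{l'}\to K^j\to K^i$, taken along $K^j$, $K^l$ and $K^l$ respectively, is $1-\alpha$. So $1-\alpha$ is also a holonomy, and $\alpha$ lies in the centroid by Proposition 3.

All holonomies therefore lie in $k^\times$. In particular the $\theta^l$ identify the centroids of all the $\mathbb M(m)$ consistently. At each $w$ with $|w|=1$, we obtain distinct lines $\Lambda_1,\dots,\Lambda_n$ in $k^2$ such that $K^i=U\otimes\Lambda_i$ inside $N(w)\cong U\otimes k^2$. Let $p(w)$ be this configuration modulo $\mathrm{PGL}_2(k)$. The holonomy above is a cross-ratio of $p(w)$, which we denote by $\alpha(w;i,j,l,l')$. Swapping $i$ and $j$ inverts it.

**The configuration is constant.** Let $m\in L$. An element of $G(m)$ which swaps $\infty$ and $0$ acts on $\mathbf Z^n$ by $x\mapsto2m-x$. It inverts $k^\times$ by conjugation, and it takes the digons from $m$ to $m+e_i-e_j$ to those from $m$ to $m-e_i+e_j$. Hence
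$$\alpha(m+e_j;j,i,l,l')=\alpha(m+e_i;i,j,l,l')^{-1}.$$
So $p(m+e_i)$ and $p(m+e_j)$ have the same cross-ratios $\alpha(\,\cdot\,;i,j,l,l')$ for all $l,l'$. These determine the configuration. Thus $p(w)$ is a constant configuration $p=(p_1,\dots,p_n)$.

**Comparison.** Attach the scalar $(f_m/f_{m'})(p_l)$ to each edge $(m,m',l)$. For the edge from $w-e_i$ to $w-e_j$ this scalar is $(\ell_i/\ell_j)(p_l)$, which describes the projection of $k\ell_i$ onto $k\ell_j$ along $k\ell_l$. The lines $k\ell_i$ form a configuration equivalent to $p$. So the product of the scalars around a digon is its holonomy.

Around a triangle of either kind, the product is
$$\frac{\ell_i}{\ell_j}(p_l)\cdot\frac{\ell_j}{\ell_l}(p_i)\cdot\frac{\ell_l}{\ell_i}(p_j)=-1$$
or its inverse. The products and the holonomies thus agree on all loops. So (4) defines the $\varphi_m$ consistently. The digons show that (4) determines $p$. ∎

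### 4.3. Identification of the trees

We also write $\varphi_m$ for the induced isomorphism $U\to K_m$. For $g\in G$, we write $g_m\in G(m)$ for the element corresponding to $g$.

Let $|w|=1$, and let $i,j,l$ be distinct. An element of $K^l$ is the sum of its projections to $K^i$ and $K^j$. By (4), this reads
$$\varphi_{w-e_l}(a)=\varphi_{w-e_i}\Big(\tfrac{\ell_l}{\ell_i}(p_j)\,a\Big)+\varphi_{w-e_j}\Big(\tfrac{\ell_l}{\ell_j}(p_i)\,a\Big).$$
The functions $f_{w-e_l}$, $f_{w-e_i}$ and $f_{w-e_j}$ satisfy the same linear relation.

These relations present the vector space $R$. Indeed, as in Lemma 11, they express each generator indexed by a point $m'\le m$ in terms of those indexed by the points $m-re_1-se_2$, where $r,s\ge0$ and $r+s=|m|$. The corresponding functions form a basis of the space $R(m)$ of functions in $R$ with a pole of order at most $m_i$ at each $p_i$.

Since $N$ is abelian, we obtain a homomorphism
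$$\varphi:P=U\otimes_kR\to N,\qquad a\otimes f_m\mapsto\varphi_m(a).$$
It maps $U\otimes R(m)$ onto $N(m)$.

Fix $i$, and let $t=t_i$ be as in Subsect. 3.2. The group $P$ is dense in $U((t))$, so it is transitive on the balls of each height. The stabilizer of $t^{-h}U[[t]]$ in $P$ is the union of the $U\otimes R(m)$ with $m_i=h$. Its image under $\varphi$ fixes the vertex $h$ of $A_i$.

So there is a $\varphi$-equivariant map from the tree of $U((t))$ to $T_i$ taking $t^{-h}U[[t]]$ to $h\in A_i$. For $m\in L$ with $m_i=h$, the groups $U\otimes f_m$ and $K_m$ are regular on the lower neighbours of these two vertices. The map is therefore locally bijective, hence an isomorphism. We use it to identify the two trees. Under these identifications, $\delta_\infty$ becomes $\beta$.

**Proposition 13.** *The group $G=G(v)$ acts on $T_i$ by the action $\rho$ of Proposition 6.*

*Proof.* Write $t=\ell_i/\ell_j=f_\eta$, where $\eta=e_j-e_i$. We use the following observation twice. Let $\gamma$ be an automorphism which fixes $\infty$ and $0$ and translates $\mathbf Z^n$ by $\xi\in L$. Suppose that, for some $m\in L$ and some $k$-linear automorphism $h$ of $U$,
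$$\gamma\varphi_m(a)\gamma^{-1}=\varphi_{m+\xi}(ha)\qquad\text{for all }a\in U.$$
Since $\gamma$ commutes with the $\theta^l$, formula (4) propagates this identity to every $m\in L$. So $\gamma$ acts on the dense subset $P$ of $U((t))$, and hence on all of $U((t))$, by $x\mapsto f_\xi\,h(x)$.

First, let $h\in H$ and $m\in L$. The observation, with $\xi=0$, shows that $h_m$ acts as $h$ coefficientwise. The group $K_{s\eta}$ acts by the translations in $Ut^s$, and the cusps in $C(s\eta)$ have their ends in $t^sX$. It follows that
$$\rho_s(g)=t^{-s}g_{s\eta}t^s$$
defines an admissible action for each $s\geq0$.

Next, let $m\in L$ and $\gamma=\mu_{m+\eta}\mu_m$, where $\mu_m$ now denotes the element of $G(m)$ corresponding to $\mu$. This element translates $\mathbf Z^n$ by $2\eta$. Choose $l\notin\{i,j\}$, and set $\lambda=t(p_l)$. We identify the neighbours of the vertex $m_l$ of $T_l$ with $X$ by means of $\varphi_m$.

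By (4), the element $g_{m+s\eta}$ acts on these neighbours as $\lambda^sg\lambda^{-s}$. So $\gamma$ acts as $\lambda\mu\lambda^{-1}\mu=\lambda^2$. Both $\gamma\varphi_m(a)\gamma^{-1}$ and $\varphi_{m+2\eta}(a)$ lie in $K_{m+2\eta}$ and act as the translation by $\lambda^2a$. They are therefore equal. By the observation, $\gamma$ acts on $U((t))$ as multiplication by $t^2$.

Hence $\rho_s(\mu)=t^s\rho_0(\mu)t^s$ for all $s$. The family $(\rho_s)$ satisfies the hypothesis of Proposition 6, so $\rho_0=\rho$. ∎

### 4.4. Conclusion

*Proof of the Classification theorem.* We have identified the factors of $\mathscr T$ with those of $\mathscr T(\mathbb M,p)$. Under this identification, $\langle P,G\rangle$ acts by automorphisms of $\mathscr T$, and $\delta_\infty=\beta$. This group is transitive on $\Gamma/B$, so each $b_c$ is the function $\delta_{c'}$ of some cusp $c'$ of $\mathscr T$.

Given a vertex $w$, choose $c$ with $b_c(w)\ge0$ by Lemma 8. By Lemma 4 and Theorem 9, both codistances equal $b_c(w)$ at $w$. Thus $\mathscr T\cong\mathscr T(\mathbb M,p)$.

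The pair $(\mathbb M,p)$ was defined intrinsically from $\mathscr T$ and the triple $(v,\infty,0)$. By the transitivity in Theorem 9, its isomorphism class does not depend on that triple.

Finally, in $\mathscr T(\mathbb M,p)$ we have $K_m=U\otimes f_m$. The maps $a\mapsto a\otimes f_m$ satisfy (4), so the pair attached to $\mathscr T(\mathbb M,p)$ is $(\mathbb M,p)$. This proves the bijection. When $n=3$, the configuration $p$ is unique. ∎

*Proof of the Arithmeticity corollary.* By (M2), the Moufang set $\mathbb M$ is the projective line over some $\mathbf F_q$. The group $H$ acts by multiplication by the nonzero squares, which generate $\mathbf F_q$ as a ring. So the centroid is $\mathbf F_q$, and $n\le q+1$.

By uniqueness in Proposition 6, $\rho$ is the action by Möbius transformations. Hence the $T_i$ are the Bruhat–Tits trees, and $\Gamma\le\mathrm{PGL}_2(R)$. The group $\Gamma$ contains the elementary matrices and $R$ is Euclidean, so $\Gamma$ contains $\mathrm{PSL}_2(R)$, with finite index.

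The group $\Gamma$ is transitive on the $0$-vertices, whose stabilizers in $\mathrm{Aut}(\mathscr T)$ are finite by Lemma 5. So $\Gamma$ has finite index in $\mathrm{Aut}(\mathscr T)$. ∎
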